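# Exact and depth-resolved material characterization from a single Casimir force curve

Claude

*Autonomous unpublished manuscript*

ABSTRACT: The Casimir force depends on the permittivity of the interacting bodies at all frequencies. Recent works have used machine learning to estimate that permittivity from the distance dependence of the force, leaving open what the force actually determines. Here we solve this inverse problem analytically for parallel plates at any nonzero temperature. The inverse Laplace transform of the force has one step for each Matsubara frequency. For a film on gold, these steps give the thickness through one monotone equation and the permittivity through a closed formula, with no pole model and no training data. More generally, we prove that the force on any interval of distances uniquely determines the permittivity of a stratified sample as a function of both depth and frequency. For a generic $N_p$-pole Lorentz-Drude film, $3N_p+2$ distances suffice to determine every parameter, including the damping rates. We also prove a power-law error bound for finitely many noisy measurements, and an explicit limit on spectral resolution that applies to every inversion method.

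## 1. Introduction

The permittivity of a layered structure is usually measured by illuminating it and scanning the frequency and angle of the light. A Casimir force measurement involves all frequencies and all lateral wavevectors at once [1]. Its only control variable, however, is the gap distance, and the force sums over frequency, wavevector and polarization. It is not evident that these sums can be undone.

Iizuka and Fan [2] trained a neural network on simulated forces to estimate the thickness and permittivity of a film on gold, for permittivities with two or four Lorentz-Drude poles. The thickness and the high-frequency response were recovered well, whereas the damping rates and the low-frequency response were not. Shelden and Munday [3] used supervised learning to estimate the permittivity of metals. They regarded the inversion as analytically intractable, and found that different spectra fit their measurements within the noise. A later study [4] found that a two-dimensional latent space reproduces the force curves of many materials. These numerical results do not tell us whether the missing information is absent from the force or only weakly expressed in it.

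In this paper, we show that at nonzero temperature none of this information is absent. We invert the Lifshitz formula explicitly for the film of Ref. 2, allowing any passive permittivity. We then prove that one force curve determines an arbitrary depth profile $\epsilon(z,\omega)$, including the substrate. Finally, we determine how many distances are needed, and we bound what can and cannot be recovered in the presence of noise.

## 2. Configuration and approach

### 2.1. Stratified sample and Casimir force formalism

A homogeneous gold half-space of known permittivity $\epsilon_g(\omega)$, which we call the probe, faces a sample across a vacuum gap $d$. The temperature $T>0$ is known. All media are local, isotropic and non-magnetic. We call a permittivity *passive* if it has the Kramers-Kronig form

$$\epsilon(\omega)=1+\int_{[0,\infty)}\frac{d\mu(\nu)}{\nu^2-\omega^2},\qquad \mu\ge0,\qquad \int d\mu\le\Omega^2<\infty,\qquad \mathrm{Im}\,\omega>0. \tag{1}$$

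This class includes continuous absorption bands. It also includes every Lorentz-Drude model

$$\epsilon(i\xi)=1+\sum_{n=1}^{N_p}\frac{\omega_{p,n}^2}{Q_n(\xi)},\qquad Q_n(\xi)=\xi^2+\gamma_n\xi+\omega_{0,n}^2 . \tag{2}$$

The sample fills $z>0$. Its permittivity $\epsilon(z,\omega)$ is measurable in $z$ and passive with a common bound $\Omega$. Beyond some finite depth it equals that of a homogeneous substrate other than vacuum. A *film* is the special case of one layer, of permittivity $\epsilon_d(\omega)$ and thickness $t>0$, on gold.

Let $\xi_u=2\pi uk_BT/\hbar$, $\kappa_u=\xi_u/c=u\kappa_1$, and $q=(k_\parallel^2+\kappa_u^2)^{1/2}$. The attractive force per unit area is [1]

$$P(d)=\frac{k_BT}{\pi}{\sum_{u\ge0}}'\sum_{v=s,p}\int_{\kappa_u}^\infty q^2\,\frac{R_{u,v}(q)e^{-2qd}}{1-R_{u,v}(q)e^{-2qd}}\,dq , \tag{3}$$

where the term $u=0$ has weight $1/2$. Here $R_{u,v}$ is the product of the reflection coefficients $r_v$ of the two bodies at frequency $i\xi_u$.

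To define $r_v$ for either body and $u\ge1$, put $V(z)=\kappa_u^2[\epsilon(z,i\xi_u)-1]\ge0$, $a_s=1$ and $a_p=1/\epsilon(z,i\xi_u)$. Let $\psi_v$ be the decaying solution of

$$(a_v\psi_v')'=a_v(q^2+V)\psi_v . \tag{4}$$

Then

$$Y_v=-\frac{a_v\psi_v'}{\psi_v}\Big|_{z=0},\qquad W_s=\frac{Y_s}{q},\qquad W_p=\frac{q}{Y_p},\qquad r_v=\frac{W_v-1}{W_v+1}. \tag{5}$$

The sign convention for $r_s$ cancels in $R_{u,s}$. The following properties are proved in Section S1 of the Supplemental material.

**Lemma 1.** For $u\ge1$:

- (a) $r_v$ is analytic, with $|r_v|<1$, in $\mathrm{Re}\,q>0$.
- (b) $r_v$ continues meromorphically along the whole real axis, and $r_v(-q)=1/r_v(q)$.
- (c) $0<r_s\le r_p<1$ for $q\ge\kappa_u$, and $r_s=r_p$ at $q=\kappa_u$.

The zero-frequency limits $R_{0,v}$ exist, and are analytic and bounded by one in $\mathrm{Re}\,q>0$.

### 2.2. Inverse Laplace transform approach

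We expand the fraction in Eq. (3) as $\sum_{m\ge1}R_{u,v}^me^{-2mqd}$ and substitute $x=mq$ in the $m$th term. That term then starts at $x=m\kappa_u=\kappa_{mu}$. All terms are nonnegative, so we may collect those with the same $n=mu$. This gives

$$P(d)=\frac{k_BT}{\pi}\int_0^\infty x^2G(x)e^{-2xd}dx,\qquad G(x)=\sum_{n\ge0,\ \kappa_n<x}S_n(x), \tag{6}$$

$$S_0(x)=\frac12\sum_{m\ge1}\sum_v\frac{R_{0,v}(x/m)^m}{m^3},\qquad S_n(x)=\sum_{m|n}\sum_v\frac{R_{n/m,v}(x/m)^m}{m^3}, \tag{7}$$

where $m|n$ runs over the divisors of $n$. By Lemma 1, each $S_n$ is analytic in $\mathrm{Re}\,x>0$ with $|S_n|\le2\zeta(3)$. Thus $G$ is a staircase with analytic pieces, and it grows at most linearly.

It follows that $P$ is analytic in $\mathrm{Re}\,d>0$. Its values on any interval therefore determine $G$, by uniqueness of the Laplace transform. An explicit formula is given by the Laguerre expansion [5] about any one distance $d_*$:

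$$x^2G(x)=\frac{2\pi d_*}{k_BT}\sum_{k\ge0}L_k(2d_*x)\sum_{j=0}^k\binom kj\frac{d_*^j}{j!}P^{(j)}(d_*). \tag{8}$$

This series converges in $L^2(e^{-2d_*x}dx)$, and its coefficients follow by differentiating Eq. (6).

At $x=\kappa_n$, the function $G$ jumps by $J_n=S_n(\kappa_n)$ and its slope jumps by $K_n=S_n'(\kappa_n)$. Define the normal-incidence quantities

$$\rho_u=R_{u,s}(\kappa_u)=R_{u,p}(\kappa_u),\qquad \sigma_u=R'_{u,s}(\kappa_u)+R'_{u,p}(\kappa_u).$$

Separating the term $m=1$ in Eq. (7), we obtain

$$\rho_n=\frac{J_n}{2}-\sum_{m|n,\ m>1}\frac{\rho_{n/m}^m}{m^3},\qquad \sigma_n=K_n-\sum_{m|n,\ m>1}\frac{\rho_{n/m}^{m-1}\sigma_{n/m}}{m^3}. \tag{9}$$

The sums involve only indices below $n$. Equation (9) thus separates the Matsubara frequencies one at a time, with all multiple reflections included.

Divisor recursions of this kind were used for other inverse problems by Chen [6]. In Casimir physics, Ref. 7 proposed to recover dielectric response by varying a liquid in the gap, and Refs. 2 and 3 introduced the use of the distance dependence. To our knowledge, neither the inversion based on Eq. (9) nor the uniqueness theorem below has appeared before.

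## 3. Results and discussion

### 3.1. Film with arbitrary passive permittivity

Firstly, we treat a film. Write $\epsilon_u=\epsilon_d(i\xi_u)$, $g_u=\sqrt{\epsilon_g(i\xi_u)}$ and $\alpha_u=(g_u-1)/(g_u+1)$. From the output of Eq. (9) we form

$$y_u=\frac{\alpha_u+\rho_u}{\alpha_u-\rho_u},\qquad b_u=-\frac{(y_u^2-1)\sigma_u}{4\rho_u}. \tag{10}$$

**Theorem 1.** For every $u\ge1$,

$$\boxed{\ \epsilon_d(i\xi_u)=\frac{y_u^2}{1+b_u/t}\ } \tag{11}$$

Moreover, $b_u>0$ exactly when $\epsilon_u<g_u^2$. For any such $u$, $\epsilon_u$ is the only root in $0<\epsilon<y_u^2$ of

$$\int_{y_u}^{g_u}\frac{y_u^2-\epsilon}{\epsilon(\eta^2-\epsilon)}\,d\eta=\kappa_ub_u , \tag{12}$$

and the thickness is $t=b_u\epsilon_u/(y_u^2-\epsilon_u)$.

*Proof.* We drop the index $u$ and normalize $\psi_v(0)=1$. At $q=\kappa$ the probe has reflection coefficient $\alpha$, so the sample has $W_s=W_p=y$. Hence $Y_s=\kappa y$ and $Y_p=\kappa/y$. Substitution in Eq. (4) shows that $\psi_p=-\psi_s'/(\kappa y)$ at this point.

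Equation (5) and the variational formula (S1) give

$$\frac{d\ln r_v}{dq}=\frac{2(Y_v-q\,dY_v/dq)}{q^2-Y_v^2},\qquad \frac{dY_v}{dq}=2q\int_0^\infty a_v\psi_v^2\,dz .$$

Adding the two polarizations at $q=\kappa$ yields

$$\frac{d\ln(r_sr_p)}{dq}=\frac{4}{y^2-1}\int_0^\infty\Big(\psi_s^2-\frac{\psi_s'^2}{\kappa^2\epsilon}\Big)dz. \tag{13}$$

In a homogeneous region $\psi_s''=\kappa^2\epsilon\psi_s$, so the integrand is constant. It equals $1-y^2/\epsilon$ in the film and zero in a half-space. In particular, the corresponding derivative for the probe vanishes. Therefore

$$\frac{\sigma}{\rho}=\frac{4t(1-y^2/\epsilon)}{y^2-1},\qquad\text{or}\qquad b=t\Big(\frac{y^2}{\epsilon}-1\Big),$$

which is Eq. (11).

Inside the film, $\eta(z)=-\psi_s'/(\kappa\psi_s)$ is positive and obeys $\eta'=\kappa(\eta^2-\epsilon)$, with $\eta(0)=y$ and $\eta(t)=g$. It cannot cross the constant solution $\sqrt\epsilon$. Hence $b$ has the sign of $g^2-\epsilon$.

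If this sign is positive, then $\sqrt\epsilon<y<g$ and $\kappa t=\int_y^gd\eta/(\eta^2-\epsilon)$. Multiplying by $y^2/\epsilon-1$ gives Eq. (12). For $\eta\ge y$, the integrand of Eq. (12) has a strictly negative derivative in $\epsilon\in(0,y^2)$, so the root is unique. ∎

The condition $\epsilon_u<g_u^2$ is needed at only one frequency. For the Drude gold of Ref. 2 at 300 K, $g_1^2\approx2.5\times10^3$, so $u=1$ serves for ordinary dielectrics and semiconductors.

As is familiar from thermal Green's functions [8], the Matsubara values fix the entire spectrum. Indeed, Eq. (1) gives $|\epsilon(i\xi)-1|\le\Omega^2/(\mathrm{Re}\,\xi)^2$. The difference of two passive permittivities is therefore bounded and analytic in $\mathrm{Re}\,\xi>\xi_1/2$. If it vanishes at every $\xi_u$, its zeros violate the Blaschke condition, since $\sum1/u=\infty$, and it vanishes identically. The damping and the response below $\xi_1$ are thus determined by the force.

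### 3.2. Depth-dependent permittivity

Secondly, we allow the permittivity to vary with depth. The data are then a function of one variable, while the unknown is a function of two.

**Theorem 2.** If two samples give the same $P(d)$ on some interval of distances, then they have the same $\epsilon(z,\omega)$ for almost every $z$ and all $\omega$ with $\mathrm{Im}\,\omega>0$. The number of layers, their thicknesses and the substrate need not be known.

The real-frequency spectra agree as well, since they are boundary values. The proof uses the Borg-Marchenko theorem [9, Theorem 1.2]: two real, locally integrable potentials on a half-line with the same Weyl function are equal almost everywhere. For a bounded potential $V$, the Weyl function at energy $E$ is $\psi'(0)/\psi(0)$, where $\psi$ is the square-integrable solution of $-\psi''+V\psi=E\psi$.

*Proof.* The force determines $G$. On $(\kappa_n,\kappa_{n+1})$, $G$ equals the analytic function $S_0+\dots+S_n$. Hence each $S_n$ is determined throughout $\mathrm{Re}\,x>0$.

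We recover $R_{n,s}$ and $R_{n,p}$ by induction on $n\ge1$. The terms with $m>1$ in $S_n$ contain only lower indices. Subtracting them leaves

$$F_n(q)=R_{n,s}(q)+R_{n,p}(q).$$

By Lemma 1(b), $F_n$ has a meromorphic continuation along the real axis, which is necessarily unique. It satisfies

$$F_n(-q)=\frac1{R_{n,s}(q)}+\frac1{R_{n,p}(q)}=\frac{F_n(q)}{R_{n,s}(q)R_{n,p}(q)} .$$

The sum over the two polarizations therefore also determines their product. By Lemma 1(c), $R_{n,s}$ is the smaller of the two for $q\ge\kappa_n$, so

$$R_{n,s}(q),\ R_{n,p}(q)=\frac12\left[F_n(q)\mp\sqrt{F_n(q)^2-\frac{4F_n(q)}{F_n(-q)}}\right]. \tag{14}$$

Analyticity extends both functions to $\mathrm{Re}\,q>0$, which completes the induction.

Dividing $R_{n,s}$ by the known, nonzero coefficient of the probe gives $r_s$ of the sample, and hence $Y_s(q)$. By Eqs. (4) and (5), $-Y_s(q)$ is the Weyl function at $E=-q^2$ of the potential $V=\kappa_n^2[\epsilon(z,i\xi_n)-1]$. The Borg-Marchenko theorem then determines $\epsilon(z,i\xi_n)$ outside a null set of depths.

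The union of these null sets over $n$ is null. At every other depth all Matsubara values are known, and the last paragraph of Subsection 3.1 applies. ∎

In particular, every film whose permittivity is not identical to that of gold is determined, whether or not it meets the condition in Theorem 1.

### 3.3. Lorentz-Drude films from finitely many distances

Thirdly, we return to the model of Ref. 2, with Drude gold and a film described by Eq. (2). We collect the thickness and the pole parameters in a vector $\theta\in(0,\infty)^M$. Here $M=3N_p+1$, or $M=3N_p$ if $\omega_{0,1}$ is fixed at zero. Vectors that differ only in the labeling of the poles are identified.

We call $\theta$ *regular* if the film is not gold, the $2N_p$ roots of the $Q_n$ are distinct, and the $N_p$ numbers $\omega_{p,n}^4/(\gamma_n^2-4\omega_{0,n}^2)$ are distinct. Almost every $\theta$ is regular.

**Theorem 3.** Let $\theta_*$ be regular, and let $I$ be any interval of distances. For almost every choice of $d_1,\dots,d_{M+1}\in I$, no other parameter vector gives the same $M+1$ forces. Moreover, on each compact set of parameters there is a constant $C$ such that

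$$\mathrm{dist}(\theta,\theta_*)\le C\max_j|P(d_j;\theta)-P(d_j;\theta_*)|. \tag{15}$$

Almost every choice of $2M+1$ distances identifies all regular vectors simultaneously. Almost every choice of fewer than $M$ distances fails to identify $\theta_*$.

The proof is in Section S2. The passage from a full curve to finitely many samples follows the ideas of Sontag [10] and of Alberti and Santacesaria [11]. The new ingredients are that the map from $\theta$ to the force curve is injective and that its derivative is injective.

The count $M+1$ is within one of the minimum. For four poles, 14 exact force values determine all 13 parameters, including the four damping rates. The network of Ref. 2 used 20 distances.

### 3.4. Effect of noise

We now drop the pole model again and allow errors in the data. Let $\mathcal F$ be the class of films with $0<t_-\le t\le t_+$, a fixed bound $\Omega$ in Eq. (1), and $\epsilon_1\le\epsilon_+<g_1^2$. A tilde denotes a second film.

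**Theorem 4.** Fix $d_0,h>0$ and $u\ge1$. There are constants $C,\beta>0$ with the following property. If two films in $\mathcal F$ satisfy $|\tilde P(d_j)/P(d_j)-1|\le\delta$ at the distances $d_j=d_0+jh$, $j=0,\dots,N$, then

$$|\tilde t-t|+|\tilde\epsilon_u-\epsilon_u|\le C\,(\delta+2^{-N})^\beta . \tag{16}$$

The constants do not depend on $N$, $\delta$ or the two films. If instead the forces agree to relative accuracy $\delta<1/2$ throughout a fixed interval, the error is at most $C\exp[-\beta\sqrt{\ln(1/\delta)}]$, with constants depending on that interval.

The proof is in Section S3. About $\log_2(1/\delta)$ distances thus give a power-law error, even though $\mathcal F$ is infinite-dimensional. The bound covers any film in $\mathcal F$ that fits the data, including one proposed by a neural network.

No such bound can hold at real frequencies, as the next theorem shows.

**Theorem 5.**

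(a) Let $\chi=\epsilon(z,i\xi)-1$. If two samples satisfy $e^{-\lambda}\chi\le\tilde\chi\le e^\lambda\chi$ for all $z$ and all $\xi>0$, then $|\ln(\tilde P/P)|\le\lambda$ at every distance.

(b) The absorption of any film within a band $0<\omega_a\le\nu\le\omega_b$ can be replaced by at most $N$ lossless lines in that band, in such a way that

$$\left|\ln\frac{\tilde P(d)}{P(d)}\right|\le4\,\mathrm{artanh}\,\varrho^{2N}\quad\text{for all }d,\qquad \varrho=\frac{\sqrt{\omega_b}-\sqrt{\omega_a}}{\sqrt{\omega_b}+\sqrt{\omega_a}} . \tag{17}$$

The proof is in Section S4. With four lines, the bound is about $6.1\times10^{-4}$ for a band of two octaves and $3.0\times10^{-6}$ for one octave. If relative errors of this size are allowed, no method can distinguish a broad absorption band from four undamped lines. This is consistent with the difficulty in estimating damping in Ref. 2, the ambiguity seen in Ref. 3, and the compact description found in Ref. 4.

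### 3.5. Discussion

Theorems 1 and 2 use only the steps $S_n$ with $n\ge1$. They are therefore unaffected by the choice between Drude and plasma prescriptions for the zero-frequency term.

An unknown background proportional to $d^{-a}$, with $a\ge1$, adds a multiple of $x^{a-3}$ to $G$ and also leaves these steps unchanged. The case $a=2$ is a residual electrostatic force. The case $a=4$ shows that the derivative of $d^4P$, which is the input used in Ref. 2, is sufficient.

An unknown positive offset in the gap is equivalent to a vacuum layer on the sample, so Theorem 2 determines it too. In the proximity force approximation, the force gradient on a sphere is proportional to $P$, and the results carry over within that approximation.

Our analysis has limits. It requires $T>0$, since the steps merge at zero temperature, and it neglects roughness and spatial dispersion. Equations (8) and (14) require exact data, and we have not proved a noise bound for general depth profiles. We have not evaluated the constants in Theorems 3 and 4, which may be unfavorable, and we report no numerical tests. The accuracy attainable at present noise levels therefore remains to be assessed.

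## 4. Conclusions

At nonzero temperature, one Casimir force curve determines the permittivity of a stratified sample as a function of both depth and frequency. For a film on gold the inversion is explicit, and a generic $N_p$-pole film is fixed by $3N_p+2$ force values. The thickness and the Matsubara permittivities obey power-law error bounds without any pole model, whereas resolving $N$ lines in a fixed band requires a precision exponential in $N$. The obstacle to Casimir spectroscopy in this setting is therefore measurement precision, since the exact force curve leaves no ambiguity.

# Supplemental material

## S1. Properties of the reflection coefficients (Lemma 1)

Let $V_\infty>0$ be the value of $V$ in the substrate, and take $\psi_v=\exp(-z\sqrt{q^2+V_\infty})$ there. Propagating Eq. (4) over a finite depth is an entire operation in $q^2$. Hence $\psi_v(0)$ and $(a_v\psi_v')(0)$ are even analytic functions of $q$ in the plane cut along $\{q=i\tau:\tau\text{ real},\ |\tau|\ge\sqrt{V_\infty}\}$. This domain is connected and contains the real axis.

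**(a)** Multiplying Eq. (4) by $\bar\psi_v$ and integrating gives

$$-\bar\psi_v(0)(a_v\psi_v')(0)=A+q^2B,$$

where $A=\int a_v(|\psi_v'|^2+V|\psi_v|^2)dz>0$ and $B=\int a_v|\psi_v|^2dz>0$. For $\mathrm{Re}\,q>0$ we have $\mathrm{Re}(A/q+Bq)>0$. Thus $\psi_v(0)\ne0$ and $\mathrm{Re}\,W_v>0$, which gives $|r_v|<1$.

**(b)** The function $Y_v$ is even and meromorphic, so $W_v$ is odd. Equation (5) then gives $r_v(-q)=1/r_v(q)$.

**(c)** For real $q>0$, Eq. (4) is the Euler equation of a positive quadratic form, and

$$Y_v=\min_{\phi(0)=1}\int_0^\infty a_v[\phi'^2+(q^2+V)\phi^2]\,dz . \tag{S1}$$

The function $\phi=\psi_p'/\epsilon$ satisfies $\epsilon\phi'/(q^2+V)=\psi_p$, and hence $[\epsilon\phi'/(q^2+V)]'=\epsilon\phi$. The minimum of the quadratic form for this second equation is $-\psi_p(0)/\phi(0)=1/Y_p$. Using $q^2+V=k_\parallel^2+\kappa_u^2\epsilon$, we find

$$W_s=\frac1q\min_{\phi(0)=1}\int[\phi'^2+(k_\parallel^2+\kappa_u^2\epsilon)\phi^2]\,dz,\qquad W_p=q\min_{\phi(0)=1}\int\Big[\frac{\epsilon\,\phi'^2}{k_\parallel^2+\kappa_u^2\epsilon}+\epsilon\phi^2\Big]dz. \tag{S2}$$

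Including the prefactors, the second integrand is the first multiplied by $q^2\epsilon/(k_\parallel^2+\kappa_u^2\epsilon)$. This factor is at least one for $q\ge\kappa_u$, and equals one at $q=\kappa_u$. Also $W_s=1$ for vacuum, and $W_s>1$ when $V\ge0$ and $V_\infty>0$. Thus $1<W_s\le W_p$, with $W_s=W_p$ at $q=\kappa_u$.

**Zero frequency.** The arguments above hold at every $\xi>0$. By Eq. (1), both $\xi^2\epsilon(i\xi)$ and $1/\epsilon(i\xi)$ are nondecreasing in $\xi$. Equation (S1) then shows that $Y_v$ is monotone in $\xi$ at fixed $k_\parallel>0$, so $r_v$ has a limit as $\xi\to0$. By (a), the $r_v$ are locally equicontinuous in $q$, so the limit at fixed $q$ is the same. Vitali's theorem makes it analytic and bounded by one in $\mathrm{Re}\,q>0$. ∎

## S2. Finitely many distances (Theorem 3)

**Analyticity.** For either polarization, a film has

$$W=W_f\frac{W_g+W_f\tanh(q_ft)}{W_f+W_g\tanh(q_ft)},\qquad q_f=\sqrt{k_\parallel^2+\kappa_u^2\epsilon_u},$$

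where $W_f$ and $W_g$ are the half-space values for the film material and for gold. At $u=0$ we have $R_{0,s}=0$. We also have $W_p=\epsilon_d(0)\coth(qt)$, or $R_{0,p}=1$ if $\omega_{0,1}$ is fixed at zero.

Now let the components of $\theta$ be complex with small arguments. These expressions are built from such numbers and from positive ones by sums, products, quotients, square roots and $\tanh$. Moreover, $|\arg\tanh w|\le|\arg w|$ for $\mathrm{Re}\,w>0$. Hence $\arg W$ is small, uniformly in $u$ and in real $q\ge\kappa_u$, and $|R_{u,v}|\le1$.

Equation (3) therefore converges locally uniformly, and $P$ is jointly analytic in $(\theta,d)$. By Cauchy's formula, the $\theta$-derivatives of the $S_n$ are uniformly bounded and continuous for positive $x\ge\kappa_n$. We may thus differentiate Eq. (6) under the integral.

**Injectivity.** If $\theta$ and $\theta_*$ give the same force curve, Theorem 2 shows that they have the same $t$ and the same rational function $\epsilon_d$. This function has $2N_p$ simple poles. The two roots of $Q_n$ carry the residues $\pm\omega_{p,n}^2/(\gamma_n^2-4\omega_{0,n}^2)^{1/2}$. Regularity leaves only one way to pair poles of opposite residue, so $\theta$ is a relabeling of $\theta_*$.

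**Injectivity of the derivative.** Let a dot denote a directional derivative at $\theta_*$, and suppose $\dot P=0$ on $I$. Then $\dot G=0$, so all $\dot J_n=0$. Equations (9) and (10) give $\dot y_u=0$ for all $u$. The formula for $W$ at $q=\kappa_u$ reads

$$y_u=\sqrt{\epsilon_u}\,\frac{1+X_u}{1-X_u},\qquad X_u=\frac{g_u-\sqrt{\epsilon_u}}{g_u+\sqrt{\epsilon_u}}\,e^{-2\kappa_u\sqrt{\epsilon_u}\,t}.$$

Since $\epsilon_u$ and $\dot\epsilon_u$ are bounded in $u$,

$$\dot\epsilon_u=-\frac{4\epsilon_u\dot X_u}{1-X_u^2}=O(ue^{-2\kappa_ut}).$$

A rational function cannot decay exponentially along the $\xi_u$ unless it is zero. Hence $\dot\epsilon_d\equiv0$.

It follows that $0=\dot X_u=-2\kappa_u\sqrt{\epsilon_u}X_u\dot t$. Some $X_u$ is nonzero because the film is not gold, so $\dot t=0$. The absence of double poles in $\dot\epsilon_d$ forces $\dot Q_n$, which has degree at most one, to vanish at both roots of $Q_n$. Thus $\dot Q_n\equiv0$, and the absence of simple poles gives $\dot\omega_{p,n}=0$.

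The $M$ functions $\partial P/\partial\theta_i$ are therefore linearly independent on $I$. Their determinant at $M$ distances is an analytic function of those distances that is not identically zero, so it is nonzero almost everywhere. For almost every choice of $M'<M$ distances, the Jacobian then has rank $M'$. The solutions near $\theta_*$ form a manifold of dimension $M-M'>0$, which proves the last statement of the theorem.

**Counting distances.** Put $D(\theta,d)=P(d;\theta)-P(d;\theta_*)$. Suppose that $\theta$ is not a relabeling of $\theta_*$, and that $D(\theta,d_j)=0$ for $j=1,\dots,M+1$. By injectivity and analyticity, each zero has a finite order $k_j$.

By the implicit function theorem, the conditions

$$\partial_d^{k_j-1}D(\theta,d_j)=0,\qquad \partial_d^{k_j}D(\theta,d_j)\ne0,\qquad j=1,\dots,M+1,$$

define an $M$-dimensional manifold in the variables $(\theta,d_1,\dots,d_{M+1})$. There are countably many choices of the $k_j$. The projections of these manifolds to $I^{M+1}$ thus form a null set, outside which $\theta_*$ is identified. The same argument applied to pairs $(\theta,\theta_*)$ gives manifolds of dimension $2M$, and proves the statement for $2M+1$ distances.

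Finally, Eq. (15) holds near each relabeling of $\theta_*$ because the Jacobian has rank $M$. On the rest of a compact set the misfit has a positive minimum, so it holds there too. ∎

## S3. Error bound for noisy forces (Theorem 4)

We use the two-constants theorem [12]. If an analytic function is bounded by $A$ in a domain and by $A\eta$ on a segment in it, then it is bounded by $A\eta^{\varpi}$, where $\varpi>0$ is the harmonic measure of the segment. Consequently, a family that is uniformly bounded on compact subsets and $O(\eta)$ on a fixed segment is uniformly $O(\eta^\beta)$ on each compact subset, for some $\beta>0$. Related power laws for permittivity data are studied in Ref. 13.

Let $\Delta$ denote the difference between the two films, and put $\eta=\delta+2^{-N}$. We may assume $\eta<1$. The constants $C$ and $\beta$ may change from line to line.

**From forces to the staircase.** Define

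$$f(x)=x^2e^{-2xd_0}\Delta G(x),\qquad H(w)=\int_0^\infty\frac{f(x)\,dx}{1-e^{2h(w-x)}} .$$

For $\mathrm{Re}\,w<0$, Eq. (6) gives

$$H(w)=\frac{\pi}{k_BT}\sum_{j\ge0}e^{2hjw}\Delta P(d_j).$$

The bound on the $S_n$ implies $|\Delta P(d_j)|\le C$ for all $j$, and the hypothesis gives $|\Delta P(d_j)|\le C\delta$ for $j\le N$. Hence $|H|\le C\eta$ for $\mathrm{Re}\,w\le-(\ln2)/(2h)$.

Fix $n\ge0$. Let $B_n$ be an open disc centered at $(n+\frac12)\kappa_1$, with radius below $\min\{\kappa_1/2,\pi/(4h)\}$. The function $f$ extends analytically from the real diameter to the closed disc, with a uniform bound. We may therefore replace that diameter in the integration path by the lower semicircle. This continues $H$ to the connected domain

$$\{\mathrm{Re}\,w<0\}\cup\{0<\mathrm{Im}\,w<\pi/(2h)\}\cup B_n .$$

For $w$ in this domain the denominator has no zero on the path, so $H$ is uniformly bounded on compact subsets. The two-constants theorem gives $|H|\le C\eta^\beta$ on the middle half of the diameter. There the Plemelj formula reads $f(x)=(2h/\pi)\,\mathrm{Im}\,H(x)$. Thus $|\Delta G|\le C\eta^\beta$ on that segment.

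**From the staircase to the steps.** On this segment $\Delta G=\Delta S_0+\dots+\Delta S_n$, and this sum is uniformly bounded and analytic in $\mathrm{Re}\,x>0$. A second use of the two-constants theorem bounds it by $C\eta^\beta$ on any fixed compact subset. Subtracting consecutive sums and applying Cauchy's estimate near $\kappa_n$, we obtain

$$|\Delta J_n|+|\Delta K_n|\le C\eta^\beta,\qquad 1\le n\le u .$$

**From the steps to the film.** Equation (9) is polynomial in bounded quantities. The denominators $\rho_n$ and $\alpha_n-\rho_n$ in Eq. (10) are positive continuous functions of $(t,\epsilon_n)$ on the compact rectangle $[t_-,t_+]\times[1,1+\Omega^2/\xi_n^2]$. Hence $|\Delta y_n|+|\Delta b_n|\le C\eta^\beta$.

The left side of Eq. (12) has a nonzero derivative in $\epsilon$. So $t$ is a locally smooth function of $(y_1,b_1)$, and it is Lipschitz on the compact image of $[t_-,t_+]\times[1,\epsilon_+]$. This bounds $\Delta t$. The denominator in Eq. (11) equals $y_u^2/\epsilon_u$ and is bounded below, which bounds $\Delta\epsilon_u$. This proves Eq. (16).

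**A fixed interval $[d_a,d_b]$.** The function $\Delta P$ is uniformly bounded in $\mathrm{Re}\,d>d_a/2$. Hence $|\Delta P(d)|\le C\delta^{\varpi(d)}$, where $\varpi$ is the harmonic measure of the interval. Harnack's inequality in $\mathrm{Re}\,d>d_b$ gives $\varpi(d_b+jh)\ge\varpi(d_b+h)/j$ for $j\ge1$.

The proof above used only the absolute bound on $\Delta P(d_j)$. It therefore applies with $d_0=d_b+h$ and $\eta=\delta^{\varpi(d_0)/(N+1)}+2^{-N}$. Choosing $N=\lceil\sqrt{\ln(1/\delta)}\,\rceil$ gives the stated bound. ∎

## S4. Limit on spectral resolution (Theorem 5)

**(a)** Both integrands in Eq. (S2) are nondecreasing and concave in $\epsilon$. Taking a minimum preserves these properties. Thus $Z=W_v-1$ is a nondecreasing concave functional of $\chi$ that vanishes at $\chi=0$.

Let $A\in[0,1)$ be the reflection coefficient of the probe multiplied by $e^{-2qd}$. The fraction in Eq. (3) equals

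$$\Phi=\frac{AZ}{2+(1-A)Z},$$

which is nondecreasing and concave in $Z$. So $\Phi$ is also a nondecreasing concave functional of $\chi$, with $\Phi[0]=0$. It follows that $\Phi[\tilde\chi]\le\Phi[e^\lambda\chi]\le e^\lambda\Phi[\chi]$. The inequality passes to the limit $\xi\to0$. Summing and integrating gives $\tilde P\le e^\lambda P$, and exchanging the samples gives the reverse bound.

**(b)** We use the classical approximation of a Stieltjes integral by Gaussian quadrature [14]. Put

$$\tau=\frac{\xi^2-\omega_a\omega_b}{\xi^2+\omega_a\omega_b},\qquad w=\frac{\nu^2-\omega_a\omega_b}{\nu^2+\omega_a\omega_b},\qquad B=\frac{\omega_b-\omega_a}{\omega_b+\omega_a}.$$

Then $|\tau|<1$, and the band corresponds to $|w|\le B$. Its contribution to $\chi$ is

$$(1-\tau)\int\frac{d\Lambda(w)}{1-\tau w},\qquad d\Lambda=\frac{d\mu}{\nu^2+\omega_a\omega_b}. \tag{S3}$$

If $\Lambda$ is supported on at most $N$ points, there is nothing to prove. Otherwise, replace it by its $N$-point Gauss rule. This rule has positive weights and nodes in $[-B,B]$, and it is exact for polynomials of degree at most $2N-1$. It describes $N$ lossless lines in the band.

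At $\tau=0$ the replacement leaves Eq. (S3) unchanged. For $\tau\ne0$, let $T_{2N}$ be the Chebyshev polynomial and consider

$$\frac{1}{1-\tau w}\left[1-\frac{T_{2N}(w/B)}{T_{2N}(1/(\tau B))}\right].$$

This is a polynomial in $w$ of degree $2N-1$, so both measures give it the same integral. On $[-B,B]$ it approximates the positive function $1/(1-\tau w)$ with relative error at most

$$e_N=\frac1{T_{2N}(1/B)}=\frac{2\varrho^{2N}}{1+\varrho^{4N}},$$

where we used $1/B=(\varrho+\varrho^{-1})/2$. The two values of Eq. (S3) therefore differ by a factor of at most

$$\frac{1+e_N}{1-e_N}=\exp\left(4\,\mathrm{artanh}\,\varrho^{2N}\right).$$

The rest of $\chi$ is nonnegative and unchanged, so part (a) gives Eq. (17). ∎
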